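# Calculus on the Sierpinski gasket: monomials and power series from one gluing identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the estimates of Needleman, Strichartz, Teplyaev and Yung for the monomials on the Sierpinski gasket, including the sharp asymptotics of the exponentially decaying family. All three families of monomials are expressed through a single generating function. This function satisfies a self-similar identity that can be checked at three points, and the estimates follow by an induction and Cauchy's inequality. The same function gives a short proof of the characterization of entire analytic functions. It also improves the superexponential estimate to an explicit factorial one, and proves the positivity conjecture of the same authors.

## §1. Introduction

The monomials $x^{2j}/(2j)!$ on the unit interval are the Taylor coefficients in $z$ of $\cosh(x\sqrt z)$. One can see that this function is entire without knowing its coefficients. The addition formulas express the function with parameter $4z$, on each half of the interval, polynomially in terms of functions with parameter $z$, so convergence spreads from a small disk to the whole plane. We will run this argument on the Sierpinski gasket (SG).

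We use the notation of [NSTY]. The gasket is generated by the maps $F_i(x)=\frac12(x+q_i)$, with indices taken mod 3. Its boundary is $V_0=\{q_0,q_1,q_2\}$, and the sets $V_{m+1}=\bigcup_iF_iV_m$ have dense union. We write $\mu$, $\mathcal E$ and $\Delta$ for the standard probability measure, energy and Laplacian, $\partial_n$ for the normal derivative, and
$$\partial_Tu(q_0)=\lim_{m\to\infty}5^m\big(u(F_0^mq_1)-u(F_0^mq_2)\big)$$
for the tangential derivative. A function is *symmetric* if it is invariant under the reflection fixing $q_0$; in that case $\partial_Tu(q_0)=0$. We need only the following four textbook facts ([Ki], [S2]).

(i) A harmonic function $h$ is determined by its boundary values, which are arbitrary. It satisfies $\partial_nh(q_i)=2h(q_i)-h(q_{i+1})-h(q_{i-1})$ and $\partial_Th(q_0)=h(q_1)-h(q_2)$. For continuous $f$, the solution of $\Delta u=f$ with the boundary values of $h$ is $h-Gf$, where the Green's operator $G$ has a continuous nonnegative kernel. In particular $\Delta$ is closed under uniform limits.

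(ii) For $u,v\in\operatorname{dom}\Delta$ we have $\mathcal E(u,v)=-\int v\Delta u\,d\mu+\sum_{V_0}v\,\partial_nu$. Hence
$$\int(u\Delta v-v\Delta u)\,d\mu=\sum_{V_0}(u\,\partial_nv-v\,\partial_nu),\tag{1.1}$$
and taking $v$ harmonic gives
$$|\partial_nu(q_i)|\le4\|u\|_\infty+\|\Delta u\|_\infty.\tag{1.2}$$

(iii) We have $\Delta(u\circ F_i)=\frac15(\Delta u)\circ F_i$ and $\partial_n(u\circ F_i)(q_i)=\frac35\partial_nu(q_i)$. If $u$ and $f$ are continuous and $\Delta(u\circ F_i)=\frac15f\circ F_i$ for each $i$, then $\Delta u=f$ exactly when the *matching conditions* $\partial_n(u\circ F_i)(q_k)+\partial_n(u\circ F_k)(q_i)=0$ hold for $i\ne k$.

(iv) The Neumann eigenfunctions of $-\Delta$ are complete in $L^2(\mu)$. We denote the distinct eigenvalues by $0<\lambda_1<\lambda_2<\cdots$. The eigenvalue $0$ belongs only to the constants.

The *monomials* $P_{jk}$, for $j\ge0$ and $k=1,2,3$, were introduced in [S1]. They are the solutions of $\Delta^{j+1}P_{jk}=0$ with
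$$\Delta^mP_{jk}(q_0)=\delta_{mj}\delta_{k1},\quad \partial_n\Delta^mP_{jk}(q_0)=\delta_{mj}\delta_{k2},\quad \partial_T\Delta^mP_{jk}(q_0)=\delta_{mj}\delta_{k3},$$
so that $\Delta P_{jk}=P_{(j-1)k}$. The main result of [NSTY], Theorem 2.9 there, says that $\|P_{j1}\|_\infty$ decays faster than every exponential, while $(-\lambda_2)^jP_{j2}$ converges to a Neumann eigenfunction. We prove this in §2 as Theorem 2.7, with the first assertion strengthened to
$$\|P_{j1}\|_\infty\le(j!)^{-d},\qquad d=\log5/\log2.$$
In [NSTY] this rate is obtained only for the boundary values $\alpha_j=P_{j1}(q_1)$.

The original proof starts from the spline recursions of [SU] and derives recursions and estimates for boundary values. It passes to the interior through the spectral theory of a compact operator that is not self-adjoint. That step requires an analysis of Jordan blocks, the classification of eigenfunctions by spectral decimation, and Kigami's description of the closure of the polynomials. Cao and Qiu [CQ] later shortened the derivation of the boundary recursions, and their method was carried over to other Laplacians in [LOSS]. We know of no other proof of the uniform estimates.

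None of these ingredients is used here. Our starting point is the solution of $\Delta U=zU$ with value $1$ and normal derivative $0$ at *two* boundary points. On two of the three cells it is an exact copy of itself, and on the third it is a combination of its rotations with no denominators (Lemma 2.3). This allows us to estimate uniform norms directly. In §3 we use $U$ to prove the characterization of entire analytic functions ([NSTY], Theorem 4.1). In §4, on which nothing else depends, we prove that $P_{j1}>0$ away from $q_0$. This is Conjecture 2.10 of [NSTY], and it appears as a hypothesis in [J].

Several ideas come from earlier work. Generating functions for the monomials occur in §6 of [NSTY], and for boundary values in matrix form in §2 there. Our formula for $P_{j3}$ is equivalent to their (2.19), and the induction in Lemma 2.4 adapts their estimate of $\alpha_j$. Re-expanding a polynomial on a smaller cell is also the basis of the computations in [CQ] and [LOSS]. The scalar equations (2.4) below are known in other forms. The first is equivalent to the recursion for $\alpha_j$, and is the Poincaré equation of spectral decimation ([FS], [DGV]). The second corresponds to the product formula for normal derivatives in [DRS].

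## §2. Monomials

**Definition 2.1.** A *formal eigenfunction* is a formal series $u(z)=\sum_{j\ge0}u_jz^j$ of functions on SG with $\Delta u_0=0$ and $\Delta u_j=u_{j-1}$ for $j\ge1$. Its value at $x$ is written $u(z;x)$. Values, derivatives and compositions are taken coefficientwise.

The series $P_k(z)=\sum_jP_{jk}z^j$ are examples. Formal eigenfunctions may be added, and multiplied by scalar power series. By (iii) they may also be glued: if $v^0,v^1,v^2$ are formal eigenfunctions with
$$v^i(z;q_k)=v^k(z;q_i),\qquad \partial_nv^i(z;q_k)=-\partial_nv^k(z;q_i)\qquad(i\ne k),$$
then $v(5z)\circ F_i=v^i(z)$ defines a formal eigenfunction $v$.

**Lemma 2.2.** *(a) If $u$ is a formal eigenfunction whose coefficients have tangential derivatives at $q_0$, then*
$$u(z)=u(z;q_0)P_1(z)+\partial_nu(z;q_0)P_2(z)+\partial_Tu(z;q_0)P_3(z).\tag{2.1}$$

*(b) There is a unique symmetric formal eigenfunction $U$ with $U(z;q_1)=1$ and $\partial_nU(z;q_1)=0$.*

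*Proof:* (a) If the two sides differed, the lowest nonzero coefficient of the difference would be harmonic, with vanishing value, normal derivative and tangential derivative at $q_0$. This is impossible by (i).

(b) The harmonic function with boundary values $(s,t,t)$ has value $t$ and normal derivative $t-s$ at $q_1$. So these two data may be prescribed freely, and they determine a symmetric harmonic function. Thus $U_0=1$, and $U_j$ is $-GU_{j-1}$ plus a uniquely determined symmetric harmonic function. Q.E.D.

Put
$$b(z)=\sum b_jz^j=U(z;q_0),\qquad N(z)=\sum N_jz^j=\partial_nU(z;q_0).$$
Let $U^{(i)}$ be the rotation of $U=U^{(0)}$ in which $q_i$ takes the place of $q_0$. Its boundary data are
$$\big(U^{(i)}(z;q_k),\ \partial_nU^{(i)}(z;q_k)\big)=\begin{cases}(b(z),N(z))&k=i,\\(1,0)&k\ne i.\end{cases}\tag{2.2}$$

**Lemma 2.3.** *We have*
$$U^{(i)}(5z)\circ F_k=\begin{cases}U^{(i)}(z)&k\ne i,\\(2b(z)+1)U^{(i)}(z)-U^{(i+1)}(z)-U^{(i-1)}(z)&k=i.\end{cases}\tag{2.3}$$
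*Consequently*
$$b(5z)=2b(z)^2+b(z)-2,\qquad \tfrac35N(5z)=(2b(z)+1)N(z).\tag{2.4}$$

*Proof:* Take $i=0$, and use (2.2) to check that the three pieces on the right side of (2.3) can be glued. At $F_1q_2=F_2q_1$ both values are $1$ and both normal derivatives are $0$. At $F_0q_1=F_1q_0$ the values are $(2b+1)-b-1=b$ and $b$, and the normal derivatives are $-N$ and $N$. The same holds at $F_0q_2=F_2q_0$.

The glued series is symmetric, with value $1$ and normal derivative $0$ at $q_1$, so it is $U$ by Lemma 2.2(b). Taking the value and normal derivative at $q_0$ gives (2.4). Q.E.D.

**Lemma 2.4.** *For $j\ge1$ we have $\|U_j\|_\infty\le\frac13(j!)^{-d}$. Also $b_1=\frac13$.*

*Proof:* The harmonic function with boundary values $(0,1,1)$ has integral $\frac23$ by symmetry. Applying (1.1) to it and $U_1$ gives $\frac23=2b_1$.

For $j\ge1$, (2.3) says that $5^jU_j\circ F_k=U_j$ for $k=1,2$, and
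$$5^jU_j\circ F_0=3U_j-U_j^{(1)}-U_j^{(2)}+2b_j+2\sum_{\ell=1}^{j-1}b_\ell U_{j-\ell}.$$
For $j=1$ these equations carry the inequality $0\le U_1\le\frac13$ from $V_m$ to $V_{m+1}$. It holds on $V_0$, hence everywhere.

Now let $j\ge2$, and write $m_j=\|U_j\|_\infty$. Since $|b_\ell|\le m_\ell$, the same equations give
$$(5^j-7)m_j\le2\sum_{\ell=1}^{j-1}m_\ell m_{j-\ell}.$$
Since $\sum_\ell\binom j\ell^d\le(2^j)^d=5^j$, induction yields
$$(j!)^dm_j\le\frac29\cdot\frac{5^j}{5^j-7}\le\frac{25}{81}<\frac13.$$
Q.E.D.

Thus $b$ and $N$ are entire, and $U$ is an entire function with values in $C(SG)$. By (i) and (1.2), the equation $\Delta U(z)=zU(z)$ and the identities (2.2)–(2.4) hold for all complex $z$.

By (2.2), the three series $U^{(i)}$ can themselves be glued. Let $W$ be the resulting symmetric formal eigenfunction,
$$W(5z)\circ F_i=U^{(i)}(z).$$
It is also entire. At each boundary point, $W(5z)$ has value $b(z)$ and normal derivative $\frac53N(z)$.

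**Lemma 2.5.** *As formal series,*
$$P_1=\tfrac12\big(U^{(1)}+U^{(2)}\big),\qquad zP_3=\tfrac32\big(U^{(1)}-U^{(2)}\big),\tag{2.5}$$
$$\tfrac53N(z)P_2(5z)=W(5z)-b(z)P_1(5z).\tag{2.6}$$

*Proof:* The first and last formulas are (2.1) for the symmetric series $U^{(1)}+U^{(2)}$ and $W$.

The series $D=U^{(1)}-U^{(2)}$ has zero value and normal derivative at $q_0$, and $D_0=0$. For $j\ge1$ we have $D_j(q_1)-D_j(q_2)=2b_j$, and $D_j\circ F_0=5^{-j}D_j$ by (2.3). So $\partial_TD(z;q_0)=2b_1z=\frac23z$, and (2.1) applies again. Q.E.D.

By (2.6), the size of $P_{j2}$ is governed by the zeros of $N$, which we now locate. The facts about $\lambda_1$ and $\lambda_2$ in the next lemma are well known from spectral decimation. We include their proof so as not to depend on that theory.

**Lemma 2.6.** *We have $\lambda_2=5\lambda_1$, $b(-\lambda_1/5)=-\frac12$ and $b(-\lambda_1)=-2$. The zeros of $N$ in $|z|<\lambda_2$ are $0$ and $-\lambda_1$, and both are simple. The functions $U^{(i)}(-\lambda_1)$ span the Neumann eigenspace of $\lambda_1$.*

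*Proof:* If $N(z)=0$, then $U(z)$ is a nonzero Neumann eigenfunction, so $-z$ is a Neumann eigenvalue.

Let $u$ be a Neumann eigenfunction with eigenvalue $-5z\in(0,5\lambda_1)$. Since $-z$ is not a Neumann eigenvalue, every solution of $\Delta v=zv$ equals $N(z)^{-1}\sum_k\partial_nv(q_k)U^{(k)}(z)$. Apply this to $v=u\circ F_i$. The Neumann and matching conditions give
$$u\circ F_i=x_{i+1}U^{(i-1)}(z)-x_{i-1}U^{(i+1)}(z)$$
for some nonzero vector $(x_0,x_1,x_2)$, and continuity of $u$ reads
$$(2b(z)+1)x_i=x_0+x_1+x_2,\qquad i=0,1,2.\tag{2.7}$$
Hence $2b(z)+1$ is $0$ or $3$. That is, $z$ belongs to
$$Z=\{z\in(-\lambda_1,0):\ b(z)=-\tfrac12\text{ or }b(z)=1\}.$$
In particular $-\lambda_1/5\in Z$. We claim that $Z$ has no other point.

Since $b(0)=1$ and $b'(0)>0$, the set $Z$ has a largest element $z_0$, and $-\frac12<b<1$ on $(z_0,0)$. The polynomial $p(y)=2y^2+y-2$ is less than $1$ on $(-\frac12,1)$, so (2.4) gives $b<1$ on $(5z_0,0)$. Therefore $b(z_0)=-\frac12$, and (2.4) gives $b(5z_0)=-2$ and $N(5z_0)=0$. So $-5z_0$ is a Neumann eigenvalue in $(0,\lambda_1]$, which means $z_0=-\lambda_1/5$.

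Any $z\in Z$ now satisfies $b(z)=b(z_0)$, and $5^{-m}z\in(z_0,0)$ for $m\ge1$. Each $y\ge-\frac12$ has at most one preimage under $p$ in $(-\frac12,1)$, so inductively $b(5^{-m}z)=b(5^{-m}z_0)$ for all $m$. As $b$ is injective near $0$, we get $z=z_0$, proving the claim.

Thus there is no Neumann eigenvalue in $(\lambda_1,5\lambda_1)$. On the other hand $N(-5\lambda_1)=0$ by (2.4), so $\lambda_2=5\lambda_1$. By (2.7) the eigenspace of $\lambda_1$ has dimension at most two. It is therefore spanned by the $U^{(i)}(-\lambda_1)$, whose boundary values are the permutations of $(-2,1,1)$.

Finally, apply (1.1) to $U(z)$ and each of the functions $1$ and $U(-\lambda_1)$:
$$N(z)=z\int U(z)\,d\mu=-\frac{z+\lambda_1}2\int U(z)U(-\lambda_1)\,d\mu.$$
This gives $N'(0)=1$ and $N'(-\lambda_1)<0$. Q.E.D.

**Theorem 2.7.** *(a) For all $j\ge0$,*
$$\|P_{j1}\|_\infty\le(j!)^{-d},\qquad\|P_{j3}\|_\infty\le((j+1)!)^{-d}.$$
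*In particular $\frac1j\log\|P_{j1}\|_\infty\to-\infty$.*

*(b) There is a constant $c$ with $\|P_{j2}\|_\infty\le c\lambda_2^{-j}$. Moreover $(-\lambda_2)^jP_{j2}$ converges, uniformly and in energy, to a nonzero symmetric Neumann eigenfunction $\varphi$ with eigenvalue $\lambda_2$ that vanishes on $F_0(SG)$.*

*Proof:* Part (a) follows from (2.5) and Lemma 2.4.

The right side of (2.6) is entire and vanishes at $z=0$. By Lemma 2.6, $P_2(5z)$ is therefore the Taylor series of a $C(SG)$-valued function that is holomorphic in $|z|<5\lambda_1$ apart from at most a simple pole at $-\lambda_1$. The principal part there is $\varphi/(1+z/\lambda_1)$, where
$$\varphi=\frac{3\psi}{\lambda_2N'(-\lambda_1)},\qquad\psi=W(-\lambda_2)+U^{(1)}(-\lambda_2)+U^{(2)}(-\lambda_2).$$
Subtract the principal part and apply Cauchy's inequality on $|z|=4\lambda_1$. The result is
$$\|(-\lambda_2)^jP_{j2}-\varphi\|_\infty=O(4^{-j}),$$
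which gives both the uniform convergence and the bound on $\|P_{j2}\|_\infty$.

The function $\psi$ is symmetric and satisfies $-\Delta\psi=\lambda_2\psi$. Its normal derivatives vanish because $N(-\lambda_1)=N(-\lambda_2)=0$. From $b(-\lambda_1)=-2$ and $b(-\lambda_2)=4$ we find
$$\psi(q_1)=\psi(q_2)=3,\qquad\psi(F_1q_2)=-3,$$
so $\psi\ne0$. By (2.3),
$$\psi\circ F_0=\sum_iU^{(i)}(-\lambda_1)\qquad\text{and}\qquad\sum_iU^{(i)}(5z)=(2b(z)+1)W(5z).$$
Taking $z=-\lambda_1/5$ shows that $\psi\circ F_0=0$.

Lastly, $f_j=(-\lambda_2)^jP_{j2}-\varphi$ satisfies $\Delta f_j=-\lambda_2f_{j-1}$. So $f_j$ and $\Delta f_j$ both tend to zero uniformly, and $\mathcal E(f_j,f_j)\to0$ by (ii). Q.E.D.

## §3. Analytic functions

**Definition 3.1** ([NSTY]). A function is *entire analytic* if it equals $\sum_{k=1}^3\sum_{j\ge0}c_{jk}P_{jk}$ with $c_{jk}=O(R^j)$ for some $R<\lambda_2$.

Such a series converges uniformly by Theorem 2.7. To recognize its sums, we will match normal derivatives at all three boundary points, which the $U^{(i)}$ allow us to do one point at a time.

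**Theorem 3.2.** *A function $u$ is entire analytic if and only if $u\in\operatorname{dom}\Delta^j$ for all $j$ and*
$$\|\Delta^ju\|_\infty=O(R^j)\quad\text{for some }R<\lambda_2.\tag{3.1}$$

*Proof:* In both directions we may enlarge $R$ so that $\lambda_1<R<\lambda_2$. Call a sequence $c$ *admissible* if $c_j=O(R^j)$. For admissible $c$, and a formal eigenfunction $f$ with $\sum\|f_j\|_\infty R^j<\infty$, put $\langle c,f\rangle=\sum c_jf_j$. Since $\Delta$ is closed,
$$\Delta^j\langle c,f\rangle=\sum_\ell c_{j+\ell}f_\ell,\tag{3.2}$$
and this has norm $O(R^j)$. Taking $f=P_k$ shows that entire analytic functions satisfy (3.1).

Conversely, assume (3.1). By (1.2) the sequences $\nu_j^{(i)}=\partial_n\Delta^ju(q_i)$ are admissible. Extend them by zero to $j<0$. By Lemma 2.6, $1/N$ has a Laurent expansion $\sum_{m\in\mathbb Z}e_mz^m$ that converges absolutely on $|z|=R$. So the sequences
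$$c_j^{(i)}=\sum_{m\in\mathbb Z}e_m\nu_{j+m}^{(i)}$$
are admissible, and $\sum_\ell N_\ell c_{j+\ell}^{(i)}=\nu_j^{(i)}$. Put
$$v=u-\sum_i\langle c^{(i)},U^{(i)}\rangle.$$
Then $\|\Delta^jv\|_\infty=O(R^j)$. By (3.2), (1.2) and (2.2), every $\Delta^jv$ has vanishing normal derivatives on $V_0$.

If $\phi$ is a Neumann eigenfunction with eigenvalue $\lambda\ge\lambda_2$, repeated use of (1.1) gives
$$(-\lambda)^j\int v\phi\,d\mu=\int\phi\,\Delta^jv\,d\mu=O(R^j),$$
so $\int v\phi\,d\mu=0$. By (iv) and Lemma 2.6, $v$ is a linear combination of $U(0)=1$ and the $U^{(i)}(-\lambda_1)$. The sequences $\delta_{j0}$ and $(-\lambda_1)^j$ are admissible, so after adjusting the $c^{(i)}$ we have $u=\sum_i\langle c^{(i)},U^{(i)}\rangle$.

It remains to return to the monomials. By (2.1) and (2.5),
$$U^{(0)}=bP_1+NP_2,\qquad U^{(1)}=P_1+\tfrac z3P_3,\qquad U^{(2)}=P_1-\tfrac z3P_3.$$
For an entire scalar function $g=\sum g_\ell z^\ell$ and admissible $c$, absolute convergence gives $\langle c,gP_k\rangle=\langle c',P_k\rangle$, where $c'_j=\sum_\ell g_\ell c_{j+\ell}$ is again admissible. Hence $u$ is entire analytic. Q.E.D.

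The norm in (3.1) may be replaced by the $L^2$ norm. Indeed (i) gives $\|f\|_\infty\le c(\|f\|_2+\|\Delta f\|_2)$, because $G$ has a bounded kernel and the harmonic functions form a finite dimensional space. Also, (3.1) is invariant under rotations, so an entire analytic function has a power series of the same kind about each boundary point.

## §4. Positivity

Write $f\succeq g$ if all coefficients of the series $f-g$ are nonnegative. The identity (2.3) contains minus signs, but we can absorb them by enlarging the family $\{U^{(i)}\}$.

**Theorem 4.1.** *For every $j$ and every $x\ne q_0$ we have $P_{j1}(x)>0$. Moreover $\|P_{j1}\|_\infty=\alpha_j$.*

*Proof:* By (2.4), $(5^j-5)b_j=2\sum_{\ell=1}^{j-1}b_\ell b_{j-\ell}$ for $j\ge2$, so all $b_j$ are positive. For $\{i,k,\ell\}=\{0,1,2\}$ and $\theta\in\{0,\frac12\}$, set
$$X_\theta^{ik}=(b-\theta)U^{(i)}+\theta U^{(\ell)}-U^{(k)}.$$
We show by induction on $m$ that all the $U^{(i)}$ and $X^{ik}_\theta$ are $\succeq0$ on $V_m$. The values of $X_\theta^{ik}$ at $q_i$, $q_k$, $q_\ell$ are $(b-1)(b+1-\theta)$, $0$ and $(1+\theta)(b-1)$. Together with (2.2), this settles $m=0$.

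Assume the claim on $V_m$. Since the second line of (2.3) equals $U^{(i)}+X_0^{ik}+X_0^{i\ell}$, we have $U^{(i)}(5z)\circ F_r\succeq U^{(i)}(z)\succeq0$ on $V_m$ for all $i$ and $r$. For $r\ne k$ the negative term of $X^{ik}_\theta$ is unchanged, since $U^{(k)}(5z)\circ F_r=U^{(k)}(z)$. As $b(5z)\succeq b(z)$, it follows that
$$X_\theta^{ik}(5z)\circ F_r\succeq X_\theta^{ik}(z)\succeq0\quad\text{on }V_m.$$
For $r=k$, (2.3) and (2.4) give, with the right sides evaluated at $z$,
$$\begin{aligned}X_\theta^{ik}(5z)\circ F_k&=(2b^2+b-1-\theta)U^{(i)}+(1+\theta)U^{(\ell)}-(2b+1)U^{(k)}\\&=(2b-1-2\theta)X_0^{ik}+(2+2\theta)X_{1/2}^{ik},\end{aligned}$$
which is again $\succeq0$ on $V_m$. This proves the claim on $V_{m+1}$. By continuity it holds on all of SG.

In particular $U^{(1)}\succeq1$, so (2.5) and (2.3) give
$$2P_1(5z)\circ F_1=(b+1)U^{(1)}+X_0^{10}\succeq b+1.$$
Thus $P_{j1}>0$ on $F_1(SG)$, and by symmetry on $F_2(SG)$. The same two formulas give $P_{j1}\circ F_0=5^{-j}P_{j1}$. Every $x\ne q_0$ lies in some $F_0^mF_1(SG)$ or $F_0^mF_2(SG)$, so $P_{j1}(x)>0$.

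Finally $\Delta P_{j1}\ge0$. By (i), $P_{j1}$ is bounded above by the harmonic function with the same boundary values, and hence by $\alpha_j$. Q.E.D.
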